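\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\average}{-\!\!\!\!\!\!\int}
\newcommand{\reals}{{\bf R}}
\newcommand{\bdry}{\partial\Omega}
\newcommand{\maxf}{{\cal M}}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\dive}{\mathop{\rm div}\nolimits}
\providecommand{\qed}{\vrule height 6pt depth 0pt width 3pt}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip \labelsep
{\it #1. }]}{\hfill \qed \goodbreak \end{trivlist}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{The mixed problem in Lipschitz domains\\ by way of the Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ott and Brown on the mixed
problem for the Laplacian in a bounded Lipschitz domain in $\reals^n$,
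$n\geq 2$. The theorem provides unique solutions, with estimates for
the non-tangential maximal function of the gradient, for data in Hardy
spaces and in $L^p$ with $p>1$ close to $1$. If the Dirichlet data is
zero and the Neumann data is non-negative, then the normal derivative
has one sign on the Dirichlet set. We show that it satisfies a reverse
H\"older inequality with exponents $1$ and $1/2$, and this reduces the
mixed problem to the Neumann problem. Uniqueness follows by testing
the equation with a truncation of the solution. The estimates require
only a lower bound for the density of the Dirichlet set.
\end{abstract}

\section{Introduction}

The Dirichlet, Neumann and regularity problems for the Laplacian in
Lipschitz domains have been well understood since the work of Dahlberg
\cite{D}, Jerison and Kenig \cite{JK}, Verchota \cite{V}, and Dahlberg
and Kenig \cite{DK}. Our purpose is to show that the mixed problem can
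be deduced from this classical theory in a few pages. Let
$\Omega\subset\reals^n$ be a bounded Lipschitz domain whose boundary is
the disjoint union of a non-empty set $D$ and a set $N$. The {\em
$L^p$-mixed problem} asks for a function $u$ with
\begin{equation}\label{MP}
\left\{
\begin{array}{ll}
\Delta u=0 \qquad & \mbox{in }\Omega,\\
u=f_D & \mbox{on } D,\\
\partial u/\partial\nu=f_N \qquad & \mbox{on } N,\\
(\nabla u)^*\in L^p(\bdry).
\end{array}
\right.
\end{equation}
The star denotes the non-tangential maximal function, $\nu$ is the
outer unit normal, and the boundary conditions hold a.e.\ in the sense
of non-tangential limits.

The question of solving (\ref{MP}) was raised by Kenig \cite[Problem
3.2.15]{K}. It has no solution in general when $p=2$, even in a smooth
domain. Brown \cite{B94} and Sykes and Brown \cite{SB} treated domains
in which $D$ and $N$ meet at an angle smaller than $\pi$, and Lanzani,
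Capogna and Brown \cite{LCB} treated a class of planar domains. The
first result for all Lipschitz domains is due to Ott and Brown
\cite{OB}, and is stated below as Theorem \ref{main}. Their proof
combines higher integrability of $\nabla u$ in $\Omega$, weighted
Rellich estimates on a Whitney decomposition of $\bdry$, H\"older
estimates for the Green function of the mixed problem, singular
integrals, and a real-variable argument of Shen \cite{S}. They prove
uniqueness by duality, which calls for a careful approximation in
Sobolev spaces on a sequence of subdomains.

Taylor, Ott and Brown \cite{TOB} extended this method to rougher
interfaces between $D$ and $N$. Brown and Croyle \cite{BC} and Dong and
Li \cite{DL} found explicit ranges of $p$ under stronger hypotheses on
$\Omega$, and Dong and Ulmer \cite{DU} recently treated variable
coefficients. These papers also rest on higher integrability of $\nabla
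u$ in $\Omega$, and they restrict the size of the interface.

We take a different route and estimate a single function on the
boundary, the unknown normal derivative on $D$. Suppose that $f_D=0$
and $f_N\geq0$. Then $u\geq 0$, so $g=-\partial u/\partial\nu$ is
non-negative on $D$, and its integral equals that of $f_N$. Consider a
ball of radius $r$ which is centered on $D$ and away from the support
of $f_N$, and let $A$ be a point of this ball well inside $\Omega$.
Since $u$ is a subsolution of the Neumann problem, the average of $g$
over the ball is at most $Cu(A)/r$. By Dahlberg's theorem on harmonic
measure, $g\geq cu(A)/r$ on a fixed proportion of the ball. These two
facts give a reverse H\"older inequality, and Gehring's lemma places $g$
in $L^p$. The same two facts, used in an annulus, show that the normal
derivative lies in the Hardy space when $f_N$ is an atom. The estimates
for $(\nabla u)^*$ now come from the theorem of Dahlberg and Kenig on the
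pure Neumann problem. We need no earlier result on the mixed problem.
The interface does not enter the estimates, so that we also remove the
restriction on its dimension in \cite{TOB}; see Theorem \ref{general}.
We do not recover the explicit exponents of \cite{BC,DL}.

The individual devices are well known. The sign of the normal
derivative is an instance of Kato's inequality at the boundary (see
Brezis and Ponce \cite{BP}). Our upper bound is a form of Carleson's
estimate \cite{CFMS}, and we derive it from local boundedness and
Harnack chains in the spirit of De Silva and Savin \cite{DS}. The decay
estimate uses Widman's hole-filling \cite{W}, and testing with
truncations is familiar from the theory of equations with $L^1$ data
\cite{BS}. The closest precedent we know for our reverse H\"older
inequality is in the work of Beck, Jerison and Raynor \cite[section
6]{BJR}. They prove one for a mixed harmonic measure, by reflection, in a
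region between two graphs which meet at an angle.

Section \ref{Definitions} contains the statement of the theorem and the
classical results that we use. The two basic estimates are proved in
section \ref{Flux} and applied in sections \ref{Reverse} and
\ref{Atoms}. Section \ref{Unique}, on uniqueness, is independent of
sections \ref{Flux}--\ref{Atoms}. The proof is completed in section
\ref{Exist}.

\section{Definitions and preliminaries}\label{Definitions}

Let $\Omega\subset\reals^n$, $n\geq2$, be bounded, open and connected.
For $x\in\bdry$, we call
$$
Z_r(x)=\{y: |y'-x'|<r,\ |y_n-x_n|<(1+M)r\}
$$
a {\em coordinate cylinder} if, in suitable orthonormal coordinates
$y=(y',y_n)$, the set $\Omega\cap Z_r(x)$ is the part of $Z_r(x)$ above
the graph of a function $\phi(y')$ with Lipschitz constant $M$. The set
$\Omega$ is a {\em Lipschitz domain} if each boundary point is the center
of a coordinate cylinder. By compactness, we may fix $r_0>0$ so that
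$Z_{10r_0}(x)$ is a coordinate cylinder for every $x\in\bdry$. We write
$\sigma$ for surface measure, $\Delta_r(x)=B_r(x)\cap\bdry$ for a
surface ball, and $d(y)=\dist(y,\bdry)$. For $r<r_0$, the point
$A_r(x)=x+(r/2)e_n$ satisfies $d(A_r(x))\geq cr$. The norm of
$L^p(\bdry)$ is $\|\cdot\|_p$, and $p'$ is the dual exponent.

Following \cite{OB}, we call $\Omega$, $N$ and $D$ a {\em standard
domain for the mixed problem} if $D$ is non-empty and open in $\bdry$,
$N=\bdry\setminus D$, and the relative boundary $\Lambda$ of $D$ has the
following property. Each point of $\Lambda$ is the center of a
coordinate cylinder in which $D$ is the part of $\bdry$ where
$y_1>\psi(y_2,\dots,y_{n-1})$, for a function $\psi$ with Lipschitz
constant $M$. After decreasing $r_0$, we then have
\begin{equation}\label{density}
\sigma(D\cap\Delta_r(x))\geq\kappa r^{n-1},\qquad x\in\bar D,\quad 0<r<r_0,
\end{equation}
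with $\kappa=\kappa(M,n)>0$. Indeed, the set $\{y_1>\psi\}$ contains a
cone at each of its boundary points, and this gives (\ref{density}) when
$\dist(x,\Lambda)\leq r/2$. Otherwise the graph over the disc
$|y'-x'|<r/(2+2M)$ is connected and misses $\Lambda$, so it lies in $D$.
By (\ref{density}) and Lebesgue's density theorem, $\sigma(\bar
D\setminus D)=0$.

A constant is {\em local} if it depends only on $M$, $n$ and the
parameters in the statement at hand. Other constants may depend on
$\Omega$, $D$ and $p$ as well.

For a function $v$ on $\Omega$ and $x\in\bdry$ we put
$$
v^*(x)=\sup_{\Gamma(x)}|v|,\qquad
\Gamma(x)=\{y\in\Omega:|x-y|\leq(1+\alpha)d(y)\}.
$$
The value of $\alpha>0$ does not affect the problem (\ref{MP}). We take
$\alpha>M$, so that $\Gamma(x)$ contains a vertical segment above $x$.
Fubini's theorem gives $\|v\|_{L^1(\Omega)}\leq C\|v^*\|_1$. If $u$ is
harmonic and $(\nabla u)^*\in L^1(\bdry)$, then $u\in W^{1,1}(\Omega)$,
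and $u$ and $\nabla u$ have non-tangential limits a.e.\ \cite{HW}. The
limit of $u$ is its Sobolev trace, since both may be computed along
vertical lines.

We will also use that a bounded function in $W^{1,2}(\Omega)$ is the
limit in $W^{1,2}(\Omega)$ of uniformly bounded Lipschitz functions whose
traces converge a.e. Consequently, if $\nabla u\in L^2(\Omega)$ and $h\in
L^1(\bdry)$, then an identity $\int_\Omega\nabla u\cdot\nabla
v\,dy=\int_{\bdry}hv\,d\sigma$ extends from Lipschitz functions $v$ to
bounded functions in $W^{1,2}(\Omega)$.

An {\em atom} is a function $a$ which vanishes outside some
$\Delta_r(x)$, with $x\in\bdry$ and $r\leq2\diam\Omega$, has mean value
zero, and satisfies $|a|\leq1/\sigma(\Delta_r(x))$. The Hardy space
$H^1(\bdry)$ consists of the sums $\sum\lambda_ja_j$ of atoms, normed by
the infimum of $\sum|\lambda_j|$. The space $H^{1,1}(\bdry)$ is formed
in the same way from Lipschitz functions which vanish outside
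$\Delta_r(x)$ and have tangential gradient bounded by
$1/\sigma(\Delta_r(x))$. (If $\bdry$ is disconnected, their oscillation
is also bounded by $r/\sigma(\Delta_r(x))$, so that only constants have
norm zero.) The spaces $H^1(N)$ and $H^{1,1}(D)$ are obtained by
restriction. A theorem of Coifman and Weiss \cite[Theorem A]{CW} states
that if $q>1$ and $b$ has mean value zero and vanishes outside a surface
ball $\Delta$, then
\begin{equation}\label{qatom}
\|b\|_{H^1(\bdry)}\leq C_q\,\sigma(\Delta)^{1/q'}\|b\|_q .
\end{equation}

We now state the four other classical results that we need. The first
is the $A_\infty$ property of the harmonic measure $\omega^y$ of
$\Omega$.

\begin{theorem}[Dahlberg \cite{D}]\label{Dahlberg}
Harmonic measure is absolutely continuous with respect to $\sigma$. For
each $\theta>0$ there is a local constant $c>0$ such that
$\omega^{A_r(x)}(E)\geq c$ whenever $x\in\bdry$, $0<r<r_0$,
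$E\subset\Delta_r(x)$ and $\sigma(E)\geq\theta r^{n-1}$.
\end{theorem}

The constant is local because the maximum principle allows us to
replace $\Omega$ by $\Omega\cap Z_{2r}(x)$.

\begin{theorem}[Caccioppoli, De Giorgi, Moser]\label{Moser}
Let $y\in\Omega$, $0<r<r_0$ and $s>0$. Suppose that $u\in
W^{1,2}(\Omega)$ is non-negative and that $\int_\Omega\nabla
u\cdot\nabla v\leq0$ for all Lipschitz $v\geq0$ supported in $B_r(y)$.
Then, with a local constant,
$$
\int_{\Omega\cap B_{r/2}(y)}|\nabla u|\leq
Cr^{n-1}\left(r^{-n}\int_{\Omega\cap B_r(y)}u^s\right)^{1/s}.
$$
\end{theorem}

Note that $v$ need not vanish on $\bdry$. Flattening the boundary and
reflecting evenly turns $u$ into a subsolution of a uniformly elliptic
equation in divergence form. The theorem is then Caccioppoli's
inequality followed by the interior bound for subsolutions, which holds
with every exponent $s>0$ \cite[Theorem 3.34]{HKM}.

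\begin{theorem}[Gehring \cite{Ge}, Giaquinta and Modica]\label{Gehring}
Let $g\in L^1(\bdry)$ and $F\in L^\infty(\bdry)$ be non-negative.
Suppose that for $x\in\bdry$ and $0<r<r_0/2$,
$$
\average_{\Delta_r(x)}g\,d\sigma\leq
K\left[\left(\average_{\Delta_{2r}(x)}g^{1/2}\,d\sigma\right)^2
+\average_{\Delta_{2r}(x)}F\,d\sigma\right].
$$
Then there is $q_0>1$, depending only on $K$, $M$ and $n$, such that
$\|g\|_p\leq C(\|g\|_1+\|F\|_p)$ for $1<p<q_0$.
\end{theorem}

For cubes in $\reals^{n-1}$, the local form of this estimate is
\cite[Chapter V, Proposition 1.1]{Gi}, applied to $g^{1/2}$ and
$F^{1/2}$ with exponent $2$. It applies in each coordinate cylinder,
since the graph over a cube $Q$ is covered by $C(M,n)$ surface balls of
comparable size whose doubles lie over $2Q$. Summing over a finite cover
of $\bdry$ changes $C$, but not $q_0$.

\begin{theorem}[\cite{JK,V,DK}]\label{Pure}
Let $1<p\leq2$.

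a) If $h\in L^p(\bdry)$ has mean value zero, there is a harmonic
function $U$ with $\partial U/\partial\nu=h$ and $\|(\nabla
U)^*\|_p\leq C\|h\|_p$. If $h\in H^1(\bdry)$, there is such a function
with $\|(\nabla U)^*\|_1\leq C\|h\|_{H^1(\bdry)}$.

b) If $F\in W^{1,p}(\bdry)$, there is a harmonic function $w$ with
boundary values $F$ and $\|(\nabla w)^*\|_p\leq C\|F\|_{W^{1,p}(\bdry)}$.
If $F\in H^{1,1}(\bdry)$, there is such a function with $\|(\nabla
w)^*\|_1+\|\partial w/\partial\nu\|_{H^1(\bdry)}\leq
C\|F\|_{H^{1,1}(\bdry)}$.
\end{theorem}

See also \cite{B95} for the Hardy space estimates, \cite{Mi} for $n=2$,
and \cite{MT} for domains of general topology. As in \cite{OB}, part b)
serves only to remove the Dirichlet data.

Here is the theorem that we will prove.

\begin{theorem}[Ott and Brown \cite{OB}]\label{main}
Suppose that $\Omega$, $N$ and $D$ form a standard domain for the mixed
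problem.

a) For each $p\geq1$, solutions of the $L^p$-mixed problem are unique.

b) For $f_N\in H^1(N)$ and $f_D\in H^{1,1}(D)$, there is a solution of
the $L^1$-mixed problem with
$$
\|(\nabla u)^*\|_1\leq C\left(\|f_N\|_{H^1(N)}+\|f_D\|_{H^{1,1}(D)}\right).
$$

c) There is $q_0=q_0(M,n)>1$ with the following property. For
$1<p<q_0$, $f_N\in L^p(N)$ and $f_D\in W^{1,p}(D)$, there is a solution of
the $L^p$-mixed problem with
$$
\|(\nabla u)^*\|_p\leq C\left(\|f_N\|_{L^p(N)}+\|f_D\|_{W^{1,p}(D)}\right).
$$
The constants depend only on $\Omega$, $D$ and $p$.
\end{theorem}

\begin{proof}[Outline of the proof]
Part a) is Theorem \ref{Uniq}. For b) and c), we start from the weak
solution with zero Dirichlet data and bounded Neumann data. Its normal
derivative on the whole boundary is estimated in $L^p$ in Theorem
\ref{LpFlux}, and in $H^1$ in Theorem \ref{HardyFlux}. In section
\ref{Exist} we apply Theorem \ref{Pure} and pass to general data.
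\end{proof}

\section{The flux of a weak solution}\label{Flux}

Let $f$ be a bounded function on $N$, extended by zero to $D$. Let $V$
be the space of functions in $W^{1,2}(\Omega)$ whose trace vanishes
a.e.\ on $D$. As $\Omega$ is connected and $\sigma(D)>0$, the Poincar\'e
inequality holds in $V$. Hence there is a unique $u\in V$, the {\em weak
solution with data} $f$, such that
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla v\,dy=\int_N fv\,d\sigma,\qquad v\in V.
\end{equation}
It is harmonic in $\Omega$. In this section we assume that $f\geq0$.
The choice $v=\min(u,0)$ then shows that $u\geq0$.

\begin{lemma}\label{Hopf}
There is a non-negative measure $\mu$, supported in $\bar D$, such that
for all Lipschitz functions $v$,
\begin{equation}\label{flux}
\int_\Omega\nabla u\cdot\nabla v\,dy=\int_{\bdry}fv\,d\sigma-\int_{\bdry}v\,d\mu .
\end{equation}
In particular, $\mu(\bdry)=\|f\|_1$. If $x\in\bdry$, $0<r<r_0$ and
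$A=A_r(x)$, then with a local constant $c>0$,
\begin{equation}\label{lower}
\mu(E)\geq c\,r^{n-2}u(A)\,\omega^A(E)\qquad\mbox{for all Borel sets }E\subset D.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the Green function for the Dirichlet problem in $\Omega$ with
pole at $A$, let $k=d\omega^A/d\sigma$, and let $B$ be the closed ball
with center $A$ and radius $d(A)/2$. Recall that $G$ lies in
$W^{1,2}(\Omega\setminus B)$, has trace zero on $\bdry$, and satisfies
\begin{equation}\label{green}
\int_\Omega\nabla G\cdot\nabla v\,dy=-\int_{\bdry}kv\,d\sigma
\end{equation}
for Lipschitz $v$ which vanish near $B$. We have $G\leq Cr^{2-n}$ on
$\partial B$, by comparison with the Green function of the exterior of a
ball of radius $cr$ in $B_r(x)\setminus\Omega$. Put $m=cr^{n-2}u(A)$. If
$c$ is small, Harnack's inequality and the maximum principle show that
$w=u-mG$ is non-negative in $\Omega\setminus B$.

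Let $v\geq0$ be a Lipschitz function which vanishes near $B$, and let
$\zeta=\min(w/\epsilon,1)$. Then $v\zeta$ is a bounded element of $V$,
and we may use it in (\ref{weak}) and (\ref{green}). Since $\nabla
w\cdot\nabla\zeta\geq0$,
$$
\int_\Omega\zeta\,\nabla w\cdot\nabla v\,dy
\leq\int_\Omega\nabla w\cdot\nabla(v\zeta)\,dy
=\int_N(f+mk)v\zeta\,d\sigma\leq\int_N(f+mk)v\,d\sigma .
$$
Because $\nabla w=0$ a.e.\ on $\{w=0\}$, the left side tends to
$\int_\Omega\nabla w\cdot\nabla v\,dy$ as $\epsilon\to0^+$. Using
(\ref{green}) once more, we find
$$
\int_{\bdry}fv\,d\sigma-\int_\Omega\nabla u\cdot\nabla v\,dy\geq
m\int_Dkv\,d\sigma\geq0 .
$$
By (\ref{weak}), the left side depends only on the values of $v$ on $D$.
Hence the inequality holds for all Lipschitz $v\geq0$. The left side is
therefore a non-negative distribution supported in $\bar D$. It is given
by a measure $\mu$, and (\ref{flux}) and (\ref{lower}) follow. To find
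the mass of $\mu$, take $v=1$.
\end{proof}

We call $\mu$ the {\em flux} of $u$, and note that it depends additively
on $f$. We let $g$ be the density of the absolutely continuous part of
$\mu$ with respect to $\sigma$. The next lemma is the main step of the
paper.

\begin{lemma}\label{Key}
Let $x\in\bdry$, $0<r<r_0$ and $0<\tau<1$. Let $S\subset\Omega\cap
B_r(x)$ and $E\subset D\cap\Delta_r(x)$ be Borel sets. Suppose that $f$
vanishes within distance $\tau r$ of $S$ and that $\sigma(E)\geq\tau
r^{n-1}$. Then, with a local constant,
$$
\int_S|\nabla u|\,dy\leq Cr^n\left(\average_Eg^{1/2}\,d\sigma\right)^2 .
$$
\end{lemma}

\begin{proof}
We compare both sides with $r^{n-1}u(A)$, where $A=A_r(x)$.

A point $y\in\Omega\cap B_{2r}(x)$ is joined to $A$ by a Harnack chain
of at most $C\log(4r/d(y))$ balls. Hence $u(y)\leq C(r/d(y))^\gamma u(A)$
for some $\gamma=\gamma(M,n)$. We take $s=1/(2\gamma)$ and integrate to
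obtain
$$
\int_{\Omega\cap B_{2r}(x)}u^s\,dy\leq Cu(A)^s\int_{\Omega\cap
B_{2r}(x)}(r/d(y))^{1/2}\,dy\leq Cr^nu(A)^s .
$$
If $y\in S$, then $f=0$ in $B_{\tau r}(y)$ and $\mu\geq0$, so
(\ref{flux}) shows that Theorem \ref{Moser} applies in this ball. We
cover $S$ by a bounded number of balls $B_{\tau r/2}(y)$ with $y\in S$
and conclude that
$$
\int_S|\nabla u|\,dy\leq Cr^{n-1}u(A).
$$

Next, let $k=d\omega^A/d\sigma$ and $E'=\{z\in E:k(z)<\epsilon
r^{1-n}\}$. Then $\omega^A(E')\leq C\epsilon$. If $\epsilon$ is a
sufficiently small local constant, Theorem \ref{Dahlberg} forces
$\sigma(E')<\tau r^{n-1}/2\leq\sigma(E)/2$. By (\ref{lower}), we have
$g\geq c\epsilon u(A)/r$ a.e.\ on $E\setminus E'$. Therefore
$$
u(A)\leq Cr\left(\average_Eg^{1/2}\,d\sigma\right)^2,
$$
and the lemma follows.
\end{proof}

\section{A reverse H\"older inequality for the flux}\label{Reverse}

In this section we show that the flux is a function in $L^p$. Let
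$\maxf$ be the Hardy--Littlewood maximal operator on $\bdry$. We will use
a variant in which only balls that reach $D$ are allowed,
$$
\maxf_Df(y)=\sup_{s>\dist(y,D)}s^{1-n}\int_{\Delta_s(y)}|f|\,d\sigma\leq C\maxf f(y).
$$

\begin{theorem}\label{LpFlux}
For each bounded function $f$ on $N$ there is a function $Tf\in
L^1(\bdry)$, vanishing on $N$, such that the weak solution with data $f$
satisfies
\begin{equation}\label{Neumann}
\int_\Omega\nabla u\cdot\nabla v\,dy=\int_{\bdry}(f-Tf)v\,d\sigma
\end{equation}
for all Lipschitz $v$. The map $T$ is linear, $|Tf|\leq T|f|$, and $\int
Tf\,d\sigma=\int f\,d\sigma$. There is $q_0=q_0(M,n)$ in $(1,2]$ such that
\begin{equation}\label{Tbound}
\|Tf\|_p\leq C\|\maxf_Df\|_p\leq C\|f\|_p,\qquad 1<p<q_0 .
\end{equation}
\end{theorem}

\begin{proof}
By splitting $f$ into its positive and negative parts, we may assume
that $f\geq0$. We must show that $\mu=g\,d\sigma$ and estimate $Tf=g$.
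The other assertions then follow from Lemma \ref{Hopf} and $\sigma(\bar
D\setminus D)=0$. We claim that for $x\in\bdry$ and $0<r<r_0/2$,
\begin{equation}\label{RH}
\frac{\mu(\Delta_r(x))}{r^{n-1}}\leq
C\left[\left(\average_{\Delta_{2r}(x)}g^{1/2}\,d\sigma\right)^2
+\average_{\Delta_{2r}(x)}\maxf_Df\,d\sigma\right]
\end{equation}
with a local constant.

We may assume that $\Delta_r(x)$ meets $\bar D$, as the left side is zero
otherwise. Then $E=D\cap\Delta_{2r}(x)$ has measure at least $\kappa
r^{n-1}$, by (\ref{density}). Write $f=f_1+f_2$ with
$f_1=f\chi_{\Delta_{2r}(x)}$, and let $u_i$, $\mu_i$ and $g_i$ correspond
to $f_i$. Since we know the total mass of $\mu_1$, we have
$$
\mu_1(\Delta_r(x))\leq\int_{\Delta_{2r}(x)}f\,d\sigma\leq(3r)^{n-1}\maxf_Df(y),
\qquad y\in\Delta_r(x),
$$
and we average this inequality in $y$. For $\mu_2$, choose $\eta\geq0$
which is one on $B_r(x)$, vanishes outside $B_{3r/2}(x)$, and satisfies
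$|\nabla\eta|\leq2/r$. We use (\ref{flux}), and then Lemma \ref{Key} with
radius $2r$ and $S=\Omega\cap B_{3r/2}(x)$, to find
$$
\mu_2(\Delta_r(x))\leq\int_{\bdry}\eta\,d\mu_2=-\int_\Omega\nabla
u_2\cdot\nabla\eta\,dy\leq Cr^{n-1}\left(\average_Eg_2^{1/2}\,d\sigma\right)^2 .
$$
As $g_2\leq g$, this proves (\ref{RH}).

The right side of (\ref{RH}) is at most
$W(x)=C[(\maxf(g^{1/2})(x))^2+\|f\|_\infty]$, and $W$ is integrable
because $g^{1/2}\in L^2(\bdry)$. Let $K\subset\bdry$ be compact and let
$K_r$ be its $r$-neighborhood in $\bdry$. By Fubini's theorem,
$$
\mu(K)\leq Cr^{1-n}\int_{K_r}\mu(\Delta_r(x))\,d\sigma(x)\leq C\int_{K_r}W\,d\sigma .
$$
Letting $r\to0^+$, we see that $\mu$ is absolutely continuous. Thus
(\ref{RH}) is the hypothesis of Theorem \ref{Gehring}, and we obtain
$\|g\|_p\leq C(\|g\|_1+\|\maxf_Df\|_p)$. Finally, $\|g\|_1=\|f\|_1\leq
C\inf\maxf_Df$, which gives the first inequality in (\ref{Tbound}). The
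second is the maximal theorem.
\end{proof}

\section{Estimates for solutions with atomic data}\label{Atoms}

We now show that the normal derivative $f-Tf$ lies in the Hardy space
when $f$ is the restriction of an atom.

\begin{theorem}\label{HardyFlux}
If $a$ is an atom and $f=a\chi_N$, then $\|f-Tf\|_{H^1(\bdry)}\leq C$.
\end{theorem}

Let $\Delta_r(x)$ be the surface ball associated with $a$. The flux is
spread over a region of size
$$
\rho=r+\dist(x,D),
$$
as the next lemma shows. Its proof does not use the cancellation of $a$.

\begin{lemma}\label{Decay}
Let $g=T|f|$ and $1<p<q_0$. There is $\beta>0$ such that
$$
\|g\|_p\leq C\rho^{-(n-1)/p'}\qquad\mbox{and}\qquad
\int_{\bdry\setminus\Delta_R(x)}g\,d\sigma\leq C(\rho/R)^\beta,\quad R\geq\rho .
$$
\end{lemma}

\begin{proof}
Suppose that $s>\dist(y,D)$ and that $\Delta_s(y)$ meets $\Delta_r(x)$.
Then $|y-x|<r+s$ and $\dist(x,D)<r+2s$, so $\rho+|y-x|\leq3(r+s)$. The
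normalization of $a$ gives $s^{1-n}\int_{\Delta_s(y)}|a|\,d\sigma\leq
C(r+s)^{1-n}$. Hence
$$
\maxf_Df(y)\leq C(\rho+|y-x|)^{1-n},
$$
and the first estimate follows from (\ref{Tbound}).

Let $I(R)$ be the integral in the second estimate, and let $u$ be the
weak solution with data $|f|$. Suppose that $\rho\leq R<r_0/L$, where
$L\geq4$ is a large local constant. The ball $\Delta_R(x)$ contains a
point of $D$ and has measure at most $CR^{n-1}$. Thus (\ref{density})
allows us to choose $L$ so that
$$
E=D\cap\Delta_{LR}(x)\setminus\Delta_R(x)
$$
has measure at least $R^{n-1}$. Let $\eta\geq0$ be zero on $B_{2R}(x)$
and one outside $B_{3R}(x)$, with $|\nabla\eta|\leq1/R$. The data
vanishes outside $\Delta_R(x)$. We use (\ref{flux}), then Lemma \ref{Key}
with radius $LR$ and $S=\Omega\cap B_{3R}(x)\setminus B_{2R}(x)$, and
then the Cauchy--Schwarz inequality to obtain
$$
I(LR)\leq\int_{\bdry}\eta g\,d\sigma=-\int_\Omega\nabla u\cdot\nabla\eta\,dy
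\leq C_1\int_Eg\,d\sigma\leq C_1\bigl(I(R)-I(LR)\bigr).
$$
Therefore $I(LR)\leq\frac{C_1}{1+C_1}I(R)$. The function $I$ is
decreasing, is at most $\|f\|_1\leq1$, and vanishes for $R>\diam\Omega$.
Iteration now gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HardyFlux}]
We have $f-Tf=a-b$, where $b=a\chi_D+Tf$ has mean value zero. We will
show that $b$ is a molecule in the sense of \cite{CW}. The function
$a\chi_D$ vanishes outside $\Delta_\rho(x)$, and it is zero unless
$\rho<2r$. Since $|Tf|\leq T|f|$, both estimates of Lemma \ref{Decay}
hold with $|b|$ in place of $g$. We fix one exponent $p$ in $(1,q_0)$.

For $j\geq0$, put $\Delta_j=\Delta_{2^j\rho}(x)$,
$e_j=\chi_{\Delta_j}/\sigma(\Delta_j)$ and
$t_j=\int_{\bdry\setminus\Delta_j}b\,d\sigma$, so that $|t_j|\leq
C2^{-j\beta}$. Then $b$ is the finite sum of the functions
$$
b_0=b\chi_{\Delta_0}+t_0e_0,\qquad
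b_j=b\chi_{\Delta_j\setminus\Delta_{j-1}}-t_{j-1}e_{j-1}+t_je_j,\quad j\geq1 .
$$
Each $b_j$ has mean value zero and vanishes outside $\Delta_j$. Define
$q$ by $1/q'=\theta/p'$, where $0<\theta<1$. Interpolating between the
$L^1$ and $L^p$ estimates for $b$ gives
$$
\sigma(\Delta_j)^{1/q'}\|b\chi_{\Delta_j\setminus\Delta_{j-1}}\|_q\leq
C2^{j(n-1)\theta/p'}2^{-j\beta(1-\theta)}\leq C2^{-j\beta/2}
$$
if $\theta$ is small, and the same bound holds for $b\chi_{\Delta_0}$ when
$j=0$. By (\ref{qatom}), $\|b_j\|_{H^1(\bdry)}\leq C2^{-j\beta/2}$, and we
sum in $j$.
\end{proof}

\section{Uniqueness of solutions}\label{Unique}

If $(\nabla U)^*$ is only integrable, we cannot multiply the equation by
$U$ and integrate by parts. We can, however, multiply by the truncation
$$
U_t=\max(-t,\min(U,t)),\qquad t>0 .
$$

\begin{lemma}\label{Parts}
Let $U$ be harmonic in $\Omega$ with $(\nabla U)^*\in L^1(\bdry)$. For
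$t>0$ and for Lipschitz functions $v$,
$$
\int_\Omega|\nabla U_t|^2\,dy=\int_{\bdry}U_t\frac{\partial U}{\partial\nu}\,d\sigma,
\qquad
\int_\Omega\nabla U\cdot\nabla v\,dy=\int_{\bdry}v\frac{\partial U}{\partial\nu}\,d\sigma .
$$
\end{lemma}

\begin{proof}
Let $X$ be $U_t\nabla U$ or $v\nabla U$. This vector field is locally
Lipschitz, has non-tangential limits a.e., and satisfies $X^*\in
L^1(\bdry)$. Its divergence is $|\nabla U_t|^2\geq0$ in the first case
and is integrable in the second. Let $\eta\geq0$ be smooth and supported
in a coordinate cylinder. Apply the divergence theorem to $\eta X$ in the
region $y_n>\phi(y')+\epsilon$, and let $\epsilon\to0^+$. By monotone and
dominated convergence,
$$
\int_\Omega(\eta\dive X+\nabla\eta\cdot X)\,dy=\int_{\bdry}\eta\,X\cdot\nu\,d\sigma .
$$
The same identity holds if $\eta$ is supported in $\Omega$. Summing over a
partition of unity on $\bar\Omega$ gives the lemma.
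\end{proof}

\begin{theorem}\label{Uniq}
If $u$ solves the $L^1$-mixed problem with zero data, then $u=0$.
\end{theorem}

\begin{proof}
At almost every boundary point, either $u_t$ or $\partial u/\partial\nu$
vanishes. By Lemma \ref{Parts}, $\nabla u_t=0$ for every $t$. Thus $u$ is
constant, and it vanishes on $D$.
\end{proof}

The same lemma identifies weak and non-tangential solutions of the
Neumann problem.

\begin{lemma}\label{Same}
Let $U$ be harmonic in $\Omega$ with $(\nabla U)^*\in L^1(\bdry)$, and
let $h=\partial U/\partial\nu$. If $u\in W^{1,2}(\Omega)$ and
$\int_\Omega\nabla u\cdot\nabla v\,dy=\int_{\bdry}hv\,d\sigma$ for all
Lipschitz $v$, then $U-u$ is constant.
\end{lemma}

\begin{proof}
By Lemma \ref{Parts}, $U_t$ is a bounded function in $W^{1,2}(\Omega)$.
It is therefore an admissible test function for $u$, and
$$
\int_\Omega|\nabla U_t|^2\,dy=\int_{\bdry}hU_t\,d\sigma=\int_\Omega\nabla u\cdot\nabla U_t\,dy .
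$$
Hence $\|\nabla U_t\|_{L^2(\Omega)}\leq\|\nabla u\|_{L^2(\Omega)}$ for all
$t$, and $U\in W^{1,2}(\Omega)$. The second identity of Lemma \ref{Parts}
gives $\int_\Omega\nabla(U-u)\cdot\nabla v\,dy=0$ for Lipschitz $v$, and by
density we may take $v=U-u$.
\end{proof}

\section{Existence of solutions}\label{Exist}

It remains to assemble the results above.

\begin{proof}[Proof of Theorem \ref{main}]
Part a) follows from Theorem \ref{Uniq}, since $L^p(\bdry)\subset
L^1(\bdry)$. For b) and c), we let $q_0$ be as in Theorem \ref{LpFlux} and
first assume that $f_D=0$.

Let $f$ be bounded, let $u$ be the weak solution with data $f$, and let
$1<p<q_0$. By Theorem \ref{LpFlux}, $h=f-Tf$ has mean value zero, equals
$f$ on $N$, and satisfies $\|h\|_p\leq C\|f\|_p$. Let $U$ be the solution
of the Neumann problem with data $h$ from Theorem \ref{Pure}. By
(\ref{Neumann}) and Lemma \ref{Same}, $\nabla u=\nabla U$. The
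non-tangential limit of $u$ is its trace, which vanishes on $D$. Thus $u$
solves the $L^p$-mixed problem and
\begin{equation}\label{final}
\|(\nabla u)^*\|_p\leq C\|f\|_{L^p(N)} .
\end{equation}
If $f$ is the restriction of an atom, the same argument, with Theorem
\ref{HardyFlux} and the Hardy space case of Theorem \ref{Pure}, gives
\begin{equation}\label{finalatom}
\|(\nabla u)^*\|_1\leq C .
\end{equation}

For $p\geq1$, consider the space of harmonic functions which vanish a.e.\
on $D$ and have finite norm $\|(\nabla u)^*\|_p$. This norm dominates
$\|\partial u/\partial\nu\|_p$ and, by the Poincar\'e inequality,
$\|u\|_{W^{1,1}(\Omega)}$. A Cauchy sequence therefore converges in
$W^{1,1}(\Omega)$, and locally uniformly with its derivatives, to a
harmonic function with trace zero on $D$. By Fatou's lemma it converges
in norm, and so the normal derivatives converge in $L^p(\bdry)$. We now
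obtain c) from (\ref{final}) by approximating $f_N$ with bounded
functions. We obtain b) from (\ref{finalatom}) by summing over an atomic
decomposition of $f_N$.

Finally, suppose that $f_D\neq0$. We extend $f_D$ to a function $F$ on
$\bdry$ with comparable norm. In $H^{1,1}$ this is possible by
definition. In $W^{1,p}$ it is done by reflection across the Lipschitz
graphs which make up $\Lambda$. Let $w$ be the harmonic function with
boundary values $F$ from Theorem \ref{Pure}. The norm of $\partial
w/\partial\nu$ in $H^1(N)$, or in $L^p(N)$, is bounded by the norm of
$f_D$. We add to $w$ the solution with zero Dirichlet data and Neumann
data $f_N-\partial w/\partial\nu$.
\end{proof}

The hypothesis on $\Lambda$ was used only to obtain (\ref{density}) and to
extend $f_D$. Thus we have also proved the following theorem.

\begin{theorem}\label{general}
Let $\Omega$ be a bounded Lipschitz domain, let $D\subset\bdry$ be a
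non-empty Borel set which satisfies (\ref{density}) for some $\kappa>0$,
and let $N=\bdry\setminus D$. Define $W^{1,p}(D)$ by restriction from
$\bdry$. Then the conclusions of Theorem \ref{main} hold, with $q_0$
depending only on $M$, $n$ and $\kappa$.
\end{theorem}

\section{Further questions}

We close with three questions suggested by the proof.
\begin{enumerate}
\item What is the range of $p$ for which $T$ is bounded on $L^p$? Can
the exponents of \cite{BC,DL} be obtained by studying $T$ directly?
\item Can the hypotheses on the interface in \cite{DU} be replaced by
(\ref{density}) for operators with variable coefficients?
\item Is there a substitute for the sign of the flux in the mixed
problem for elliptic systems?
\end{enumerate}

\end{document}
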